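\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypH}{Hypotheses (H)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
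\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Viability theory for hard spheres in the $1$-Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean-field limit of a controlled population of rigid balls which must avoid each other and the walls of a domain, in every dimension $d\ge2$ and at every density up to close packing. From arbitrary bounded initial packings placed away from the walls, the set of collision-free evolutions converges to the set of solutions of a continuity inclusion that are viable for a density constraint. The threshold of this constraint is the optimal sphere packing density. The convergence holds for the distribution of individual trajectories, and it takes place although the tangent cones to the constraints do not converge. We deduce a necessary and sufficient tangential condition for the viability of large hard-sphere systems, and a derivation of Brenier's least action principle for incompressible fluids from hard spheres.
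\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Viability theory asks whether a controlled system can be kept inside a prescribed set, and answers by means of a tangency condition \cite{Nagumo,Haddad,AC}. It has been carried over to spaces of probability measures in \cite{Averboukh,CMQ} for agents which choose their own velocities, and in \cite{BF} for agents driven by a common vector field. The recent work of Bonnet-Weill, Dom\'inguez Corella and Frankowska \cite{BDF} covers the $1$-Wasserstein space and upper semicontinuous dynamics. These theorems concern a continuum of agents, but their purpose is to describe large finite populations. In this article, we ask whether they do so under the constraint which every crowd or swarm must obey, namely that two agents cannot overlap.

Consider $N$ balls of diameter $r_N$ in $\R^d$, with $d\ge2$, whose centres satisfy
\begin{equation}\label{eq:micro}
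\left\{
\begin{aligned}
&\dot x_i(t)\in F\big(t,x_i(t),\mu^N(t)\big),\qquad \mu^N(t):=\tfrac1N\textstyle\sum_{j=1}^N\delta_{x_j(t)},\\
&x_i(t)\in\overline\Omega,\qquad |x_i(t)-x_j(t)|\ge r_N\quad\text{for }i\neq j,
\end{aligned}
\right.
\end{equation}
and suppose that $Nr_N^d\to\lambda\in[0,+\infty)$. When $\lambda>0$, the balls occupy a macroscopic volume. The natural continuum model is the \emph{continuity inclusion}
\begin{equation}\label{eq:CI}
\partial_t\mu(t)+\Div_x(v(t)\mu(t))=0,\qquad v(t,x)\in F(t,x,\mu(t)),
\end{equation}
together with an upper bound on the density. Let $\Delta$ be the largest number of points per unit volume that can be placed in $\R^d$ at mutual distances at least one. The most optimistic constraint is then
\begin{equation}\label{eq:K}
\Kc:=\Big\{\mu\in\Pc_1(\R^d)\ \text{ s.t. }\ \supp\mu\subseteq\overline\Omega\ \text{ and }\ \lambda\mu\le\Delta\,\Lc^d\Big\}.
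\end{equation}

There are good reasons to distrust this model. The microscopic and macroscopic descriptions of congestion, developed in \cite{MV} and \cite{MRS}, were compared in \cite{MRSV}, where it is shown that their cones of feasible velocities differ in the plane. A hexagonal packing cannot start to deform without dilating, whereas every smooth divergence-free field is tangent to the density constraint (see Appendix \ref{app}). Thus the very object on which viability theorems rest does not pass to the limit. Moreover, the known limit theorems of mean-field control, such as \cite{FS,Lacker,CLOS}, require interactions that are continuous for a Wasserstein distance, which excludes contacts. The limits for hard congestion that we know of are either static \cite{BM} or one-dimensional \cite{KMW}.

\subsection*{Main contributions}

We prove that the optimistic model is nevertheless exact. The proofs use no information on the structure of optimal packings, which is unknown in almost every dimension.

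\subsubsection*{Resolving collisions up to close packing}

Theorem \ref{thm:shadow} starts from the trajectories of point agents, which may cross and collide freely. It shows that if their macroscopic density does not exceed that of close packing, then small hard spheres can follow all of them simultaneously, with an arbitrarily small error and an arbitrarily small excess of speed. No agent is discarded, and non-overlapping endpoints are matched exactly.

The proof has two ingredients. The first is that a packing with any fixed relative clearance between its balls can be rearranged in a time proportional to the largest displacement, up to one diameter. In the plane, estimates of this kind were obtained in \cite{DFKMS} for robots on a grid and for well separated discs. They lose a constant factor in speed, and the same paper shows that no constant factor is possible for touching discs. The second ingredient removes this loss. We sort interpenetrating streams into a hierarchy of thin lanes, along which they slide rigidly, so that the total time spent on rearrangements becomes negligible.

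Several ideas are borrowed. Moving discs one at a time in the order of a coordinate is classical in reconfiguration problems, see e.g. \cite{Coins}, and permutation routing on grids \cite{ACG} is already used in \cite{DFKMS}. The lanes are a form of iterated lamination \cite{Muller}, and the smoothing of trajectories by translations follows Shnirelman \cite{Shnirelman}.

\subsubsection*{Viability in the mean-field limit}

Our main result is Theorem \ref{thm:main}. We assume that $F$ is continuous, Lipschitz in time, and has convex images containing a fixed ball around the origin. For any converging sequence of initial packings in a compact subset of $\Omega$, the solution sets of \eqref{eq:micro} then converge in the Hausdorff distance to the set of solutions of \eqref{eq:CI} that remain in $\Kc$. The convergence takes place among measures on paths, so it records where each agent goes. In particular, the limit keeps no memory of the initial microstructure. As a consequence, Theorem \ref{thm:nagumo} characterises the viability of a set $\Qc$ for large hard-sphere systems by a tangency condition on $\Qc\cap\Kc$.

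\subsubsection*{The least action principle}

Theorem \ref{thm:action} identifies the limit of the least kinetic action needed to carry each ball to its own target. In a saturated container, the limit is Brenier's variational model for the incompressible Euler equations \cite{Brenier}. For interchangeable balls in free space it is the squared $2$-Wasserstein distance, so that avoiding collisions is asymptotically free at every density.

\medskip

Section \ref{sec:prel} gathers the background material. Section \ref{sec:shadow} contains the construction of collision-free motions, which is applied to viability in Section \ref{sec:viab} and to the least action principle in Section \ref{sec:action}. The appendix describes the behaviour of the tangent cones.

\section{Preliminaries}\label{sec:prel}

Throughout, $d\ge2$ and $T>0$ are fixed, $B_R$ is the closed ball of radius $R$ centred at the origin of $\R^d$, and $\Lc^d$ is the Lebesgue measure. We fix a smooth probability density $\omega$ supported in $B_1$, and set $\omega_h(x):=h^{-d}\omega(x/h)$.

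\subsection{Optimal transport and continuity inclusions}

We write $(\Pc_1(X),W_1)$ for the $1$-Wasserstein space over a complete separable metric space $X$, and $W_1(\mu\,;\Qc)$ for the distance from $\mu$ to a set $\Qc$. If $X$ is compact, so is $\Pc_1(X)$. The \emph{empirical measure} of $z_1,\dots,z_N\in X$ is $\frac1N\sum_i\delta_{z_i}$. Every compactly supported probability measure is a limit, as $N\to+\infty$, of empirical measures of $N$ points of its support. The distance between two empirical measures of $N$ points is attained by a one-to-one matching.

We endow $\Gamma:=C^0([0,T],\R^d)$ with the uniform norm. For $\eta\in\Pc_1(\Gamma)$, we denote by $\eta_t$ its image under $\gamma\mapsto\gamma(t)$, and note that $W_1(\eta_t,\eta'_t)\le W_1(\eta,\eta')$.

For two compactly supported densities $f,g\geq0$ of equal mass, $W_\infty(f,g)$ is the least $D\geq0$ such that some coupling of $f\Lc^d$ and $g\Lc^d$ is concentrated on $\{|x-y|\le D\}$. This is a distance. If $W_\infty(f,g)\le D$, then for every Borel set $U$,
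\begin{equation}\label{eq:Winf}
\supp g\subseteq\supp f+B_D\qquad\text{and}\qquad\int_Uf\le\int_{U+B_D}g.
\end{equation}

A \emph{solution} of \eqref{eq:CI} is a continuous curve $\mu:[0,T]\to\Pc_1(\R^d)$ which solves the continuity equation in the sense of distributions, for some Borel field $v$ satisfying the inclusion for almost every $t$ and $\mu(t)$-almost every $x$.

\begin{lemma}[Superposition]\label{lem:sup}
Let $F$ be bounded and continuous, with nonempty compact convex images. Then $\mu(\cdot)$ solves \eqref{eq:CI} if and only if $\mu(t)=\eta_t$ for all $t$, for some $\eta\in\Pc_1(\Gamma)$ concentrated on Lipschitz solutions of
\begin{equation}\label{eq:char}
\dot\gamma(t)\in F(t,\gamma(t),\eta_t).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem 8.2.1]{AGS}, a probability solution of a continuity equation with a bounded field is a superposition of integral curves of that field. Conversely, let $v(t,x)$ be the conditional mean of $\dot\gamma(t)$ given $\gamma(t)=x$. This field drives $t\mapsto\eta_t$, and it belongs to $F(t,x,\eta_t)$ by convexity.
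\end{proof}

\subsection{Sphere packings}

A \emph{configuration} is a finite labelled family $\bx=(x_1,\dots,x_N)$ of points of $\R^d$, called agents. It is \emph{$r$-separated} if $|x_i-x_j|\ge r$ for $i\ne j$. A \emph{motion} is a Lipschitz curve of configurations. It is \emph{$r$-admissible} if it is $r$-separated at all times, and its \emph{speed} is $\max_i\Lip(x_i(\cdot))$. Boxes always have their sides parallel to the axes.

We define $\Delta$ as the supremum of the number of points per unit volume of periodic $1$-separated subsets of $\R^d$. Thus $\Delta\Lc^d(B_{1/2})$ is the optimal sphere packing fraction \cite{Rogers}. For instance, $\Delta=2/\sqrt3$ for $d=2$, and $\Delta=\sqrt2$ for $d=3$ by \cite{Hales}.

\begin{lemma}[Counting estimates]\label{lem:count}
The following statements hold.
\begin{itemize}
\item[$(a)$] A $1$-separated subset of a closed box with sides $\ell_1,\dots,\ell_d\geq0$ has at most $\Delta\prod_k(\ell_k+1)$ points.
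\item[$(b)$] For every $\Delta'<\Delta$, there are a $1$-separated set $P\subseteq\R^d$ and $L_0>0$ such that $\#(P\cap B)\ge\Delta'\Lc^d(B)$ for every box $B$ whose sides are all at least $L_0$.
\item[$(c)$] If $Nr_N^d\to\lambda$, then every limit $\mu$ of empirical measures of $r_N$-separated configurations of $N$ agents satisfies $\lambda\mu\le\Delta\Lc^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, repeat the set with periods $\ell_k+1$. For $(b)$, take a periodic set of density larger than $\Delta'$. For $(c)$, item $(a)$ gives $\lambda\mu(C)\le\lim_N\Delta(\ell+r_N)^d=\Delta\Lc^d(C)$ for every open cube $C$ of side $\ell$, and we conclude by covering.
\end{proof}

\subsection{Matchings and routing}

We use three combinatorial facts, the first two of which can be found in \cite{LP}.
\begin{itemize}
\item \emph{Hall's theorem.} A finite bipartite graph has a matching that covers its first side if every subset of that side has at least as many neighbours as elements.
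\item \emph{K\"onig's theorem.} The edges of a finite bipartite multigraph with degrees at most $n$ can be coloured with $n$ colours, so that edges sharing a vertex have different colours.
\item \emph{Routing on a grid.} Every permutation of $\{1,\dots,m\}^d$ is a composition of at most $2dm$ permutations, each of which exchanges disjoint pairs of nearest neighbours. This follows from the bounds $\mathrm{rt}(P_m)\le m$ and $\mathrm{rt}(G\times G')\le2\,\mathrm{rt}(G)+\mathrm{rt}(G')$ for the routing numbers of paths and Cartesian products \cite{ACG}.
\end{itemize}

\section{Resolving collisions up to close packing}\label{sec:shadow}

In this section, we turn trajectories of points into trajectories of hard spheres. When $T/\tau$ is an integer, we write $\gamma^\tau$ for the piecewise affine interpolation of $\gamma\in\Gamma$ at the multiples of $\tau$.

\begin{theorem}[Shadowing by hard spheres]\label{thm:shadow}
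For all $R>0$ and $\delta\in(0,1)$ there is $h>0$, and then for every $\Lambda>0$ there are $r_0>0$ and $\tau\in(0,\delta]$, with the following property. Let $0<r\le r_0$, and let $\gamma_1,\dots,\gamma_N:[0,T]\to B_R$ be $\Lambda$-Lipschitz curves such that
\begin{equation}\label{eq:dens}
r^d\sum_{i=1}^N\omega_h\big(x-\gamma_i(t)\big)\le\Delta+h\qquad\text{for all }(t,x)\in[0,T]\times\R^d.
\end{equation}
Then there are an $r$-admissible motion $\bx(\cdot)$ on $[0,T]$ and a nondecreasing piecewise affine surjection $s:[0,T]\to[0,T]$ with $\Lip(s)\le1+\delta$, such that the following holds for every $i$.
\begin{itemize}
\item[$(a)$] One has $|x_i(t)-\gamma_i(s(t))|\le\delta$ for all $t$.
\item[$(b)$] One has $|\dot x_i(t)-u_i(t)|\le\delta(1+|u_i(t)|)$ for almost every $t$, where $u_i:=\frac{\mathrm d}{\mathrm dt}(\gamma_i^\tau\circ s)$.
\item[$(c)$] If $t\in\{0,T\}$ and $(\gamma_1(t),\dots,\gamma_N(t))$ is $r$-separated, then $x_i(t)=\gamma_i(t)$.
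\end{itemize}
\end{theorem}

The properties of $s(\cdot)$ imply that $|s(t)-t|\le\delta T$. By Lemma \ref{lem:count}-$(c)$, the constant $\Delta$ cannot be replaced by a larger one. The proof is given in Section \ref{ss:proof}, after its two ingredients.

\subsection{Rearranging a loose packing}

\begin{proposition}[Rearrangement in linear time]\label{prop:linear}
For every $\eps\in(0,1]$ there is $C_\eps\ge1$, depending only on $\eps$ and $d$, with the following property. For every $r>0$, any two $(1+\eps)r$-separated configurations $\bx,\by$ of $N$ agents are joined by an $r$-admissible motion of speed at most one and of duration at most
\[
C_\eps\Big(r+\max_i|x_i-y_i|\Big).
\]
\end{proposition}

We first show that a thin empty margin around a large box allows for arbitrary rearrangements inside it.

\begin{lemma}[Rearrangement in a box]\label{lem:box}
Let $\theta\in(0,1)$. For every sufficiently large $L$, there is $T_L>0$ with the following property. If $B$ is a closed box with sides at most $2L$, then any two $1$-separated configurations of $n$ agents in $B$ are joined, inside $B+[-\theta L,\theta L]^d$, by a $1$-admissible motion of speed at most one and of duration $T_L$.
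\end{lemma}

\begin{proof}
We may assume that $B=\prod_k[0,\ell_k]$. Set $g:=\theta L/2$ and $\Delta':=\Delta/(1+\theta/5)$, and take $P$ and $L_0$ from Lemma \ref{lem:count}-$(b)$. For large $L$, we have $g-2\ge\max\{L_0,4\}$ and
\[
\Delta'(\ell+g-2)\ge\Delta(\ell+1)\qquad\text{for all }\ell\in[0,2L].
\]
Let $Y:=\prod_{k\ge2}[0,\ell_k+g]$. Enumerate the points $q_1,q_2,\dots$ of $P\cap([-g,+\infty)\times Y)$ so that their first coordinates $b_1\le b_2\le\dots$ are ordered. Since motions can be reversed, it suffices to bring any configuration onto $\{q_1,\dots,q_n\}$ in some order, and to realise every permutation of these points.

\smallskip
\noindent\textbf{Step 1.} (Transfer to the reference packing). Number the agents so that their first coordinates satisfy $a_1\le\dots\le a_n$. The box $[-g,a_j-2]\times Y$ contains at least
\[
\Delta'(a_j+g-2)\prod_{k\ge2}(\ell_k+g)\ \ge\ \Delta(a_j+1)\prod_{k\ge2}(\ell_k+1)\ \ge\ j
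\]
points of $P$, the last inequality being Lemma \ref{lem:count}-$(a)$. Hence $b_j\le a_j-2$.

For $j=1,\dots,n$ in turn, move agent $j$ along three segments. It first decreases its first coordinate to $a_j-1$. It then changes its other coordinates to those of $q_j$. It finally decreases its first coordinate to $b_j$.

The agents that have not yet moved have first coordinate at least $a_j$. Their distance to agent $j$ increases along the first segment, and is at least one along the other two. The agents already placed have first coordinate at most $b_j\le a_j-2$. Their distance to agent $j$ is at least one along the first two segments, and is at least its final value along the third. The motion is therefore $1$-admissible.

\smallskip
\noindent\textbf{Step 2.} (Permutations). It suffices to exchange the occupants of $q_j$ and $q_{j+1}$. Translate the occupants of $q_1,\dots,q_{j-1}$ by $-3e_1$ and those of $q_{j+2},\dots,q_n$ by $3e_1$, which decreases no distance. The box $[b_j-2,b_{j+1}+2]\times Y$ is now at distance at least one from these agents, and its sides are at least four. Inside it, bring the two remaining agents to distance one along the segment that joins them, and translate their midpoint to the centre. Rotate the pair by half a turn, which is possible as $d\ge2$, and undo the preceding moves.

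All these motions stay in $B+[-\theta L,\theta L]^d$. Since $n\le\Delta(2L+1)^d$, their total duration is bounded in terms of $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
By scaling, we take $r=1$. Let $D:=\max_i|x_i-y_i|$ and $\theta:=\eps/8$, and fix $L$ as in Lemma \ref{lem:box} with $\theta L\ge2$. We call the cubes $Lz+[-L/2,L/2)^d$, with $z\in\Z^d$, the \emph{cells}.

\smallskip
\noindent\textbf{Step 1.} (Creating margins). Contract the content of every cell towards its centre, by a common factor $\alpha$ which decreases from $1$ to $1/(1+\eps)$. If two agents start at $x,x'$ in the cells $z,z'$, their difference becomes
\[
\alpha(x-x')+(1-\alpha)L(z-z').
\]
Since $\langle x-x',z-z'\rangle\ge0$, its norm is at least $\alpha|x-x'|\ge1$. The contraction is thus admissible, and it takes a time at most $L\sqrt d$. Afterwards, the agents of the cell $z$ lie in $Lz+[-\ell,\ell]^d$, where $\ell:=L/2-2\theta L$. We treat $\by$ in the same way, and it remains to join the two contracted configurations.

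Let $n$ be the largest cardinality of a $1$-separated subset of $[-\ell,\ell]^d$. Fix such a subset, and call its translates by $Lz$ the \emph{slots} $1,\dots,n$ of the cell $z$. We add a \emph{waiting slot} and a \emph{transit slot}, at two opposite corners of the \emph{core} $Lz+[-\ell-1,\ell+1]^d$. The slots form a $1$-separated set.

We shall apply Lemma \ref{lem:box} to a core, or to the convex hull of the cores of two cells that share a face. The resulting motion stays at distance at least one from all the other cells, because $\ell+1+\theta L\le L/2-1$. Hence such operations can be performed simultaneously in disjoint cells or pairs of cells. We call this a \emph{round}. Each round takes time $T_L$.

\smallskip
\noindent\textbf{Step 2.} (Assigning slots). Form a bipartite multigraph on two copies of the set of cells, with one edge per agent joining its initial cell to its final cell. Its degrees are at most $n$. By K\"onig's theorem, the agents can be given colours in $\{1,\dots,n\}$ so that those of one colour have distinct initial cells and distinct final cells. In one round, we place every agent of colour $c$ in the slot $c$ of its cell. We do the same for the final configuration. It remains to carry each agent of colour $c$ to the slot $c$ of its final cell.

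\smallskip
\noindent\textbf{Step 3.} (Routing). Set $m:=\lceil D/L\rceil+1$, and group the cells into cubic blocks of $m^d$ cells, indexed by $\Z^d$. An agent that starts in a block ends in the concentric \emph{tripled block} of $(3m)^d$ cells. Divide the blocks into $3^d$ classes according to their indices modulo three. Within one class, the tripled blocks are disjoint.

We treat the colours one after the other. One round moves all the agents of colour $c$ to the waiting slots, which empties every slot $c$. Then, for each class in turn, we consider the agents of colour $c$ that started in a block of this class. One round moves them to the transit slots. In each tripled block, the map from their initial cells to their final cells is injective, so it extends to a permutation of the cells. By routing on a grid, this permutation is realised in at most $6dm$ rounds, each of which exchanges the contents, possibly empty, of transit slots in disjoint pairs of adjacent cells. One more round moves these agents to the slot $c$ of their final cells, which is free by the choice of the colours.

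In total, at most $2+n(1+3^d(6dm+2))$ rounds are used. As $n$, $L$ and $T_L$ depend only on $\eps$ and $d$, the duration is at most $C_\eps(1+D)$.
\end{proof}

\subsection{A hierarchy of lanes}

We now work with densities. Fix continuous piecewise affine curves $p_1,\dots,p_K\in\Gamma$, and bounded compactly supported densities $f_1^0,\dots,f_K^0\ge0$ of positive mass. The $k$-th density is carried rigidly along $p_k$. Our aim is to modify the densities slightly, finitely many times, so that they never meet.

\begin{definition}[Schedules]
A \emph{schedule} consists of a partition $0=t_0<\dots<t_M=T$ such that every $p_k$ is affine on each $I_j:=[t_{j-1},t_j]$, and of bounded compactly supported densities $f_k^j\ge0$, for $1\le j\le M$, with the same mass as $f_k^0$. Its \emph{height} and its \emph{cost} are respectively
\[
\max_{1\le j\le M}\ \sup_{t\in I_j}\Big\|\sum_{k=1}^Kf_k^j\big(\cdot-p_k(t)\big)\Big\|_{L^\infty}
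\qquad\text{and}\qquad
\sum_{j=1}^M\max_kW_\infty\big(f_k^{j-1},f_k^j\big).
\]
It \emph{separates} two indices $k\ne l$ if the sets $p_k(t)+\supp f_k^j$ and $p_l(t)+\supp f_l^j$ are disjoint for every $j\geq1$ and all $t\in I_j$.
\end{definition}

\begin{proposition}[Separation of streams]\label{prop:lanes}
Suppose that $\sup_t\|\sum_kf_k^0(\cdot-p_k(t))\|_{L^\infty}<\kappa$. Then for every $\alpha>0$, there is a schedule of height less than $\kappa$ and of cost less than $\alpha$ which separates all pairs of indices.
\end{proposition}

\begin{proof}
Refining the partition while repeating the densities changes neither the height, nor the cost, nor the separated pairs. Also, if every $f_k^j$ with $j\geq1$ is moved by at most $w$ in the distance $W_\infty$, then the cost increases by at most $2Mw$. For small $w$, separated pairs remain separated, by compactness and \eqref{eq:Winf}.

We start from a schedule with $f_k^j=f_k^0$ and treat the pairs one after the other. It thus suffices to show that a schedule of height less than $\kappa$ and cost less than $\alpha$ can be modified, keeping these two properties and its separated pairs, so that it separates one more pair, say $\{1,2\}$.

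\smallskip
\noindent\textbf{Step 1.} (Choice of the partition). Convolving all the $f_k^j$ with $j\geq1$ with the same narrow mollifier does not increase the height. By the remarks above, we may therefore assume that they are continuous. Choose $\theta>0$ such that the height is less than $\kappa-6\theta$, and set $\beta:=\theta/(2\kappa+8\theta)$. For $t^*\in I_j$ and $k\in\{1,2\}$, consider
\[
g_k:=f_k^j\big(\cdot-p_k(t^*)\big)\qquad\text{and}\qquad\ell_k:=\frac{g_k+\theta}{g_1+g_2+4\theta}.
\]
Since $g_1+g_2\le\kappa$, we have
\begin{equation}\label{eq:widths}
\ell_1+\ell_2\le1-4\beta.
\end{equation}
By uniform continuity, there is $\varrho>0$, independent of $j$ and $t^*$, such that on sets of diameter at most $\varrho$ the functions $g_k$ oscillate by at most $\theta$, and the functions $\ell_k$ by at most $\beta$. Refine the partition so that $p_1$ and $p_2$ move by at most $\varrho/4$ on each interval. From now on the partition is fixed.

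\smallskip
\noindent\textbf{Step 2.} (Forming the lanes). Fix $j$ and take $t^*=t_{j-1}$. Since $d\ge2$, we may choose orthonormal coordinates in which the constant vector $\dot p_1-\dot p_2$ on $I_j$ has a zero last coordinate. Let $w\in(0,\varrho/2]$. Write each point as $x=(y,(q+u)w)$ with $y\in\R^{d-1}$, $q\in\Z$ and $u\in[0,1)$, and put $\hat x:=(y,qw)$. Define
\[
\Phi_1(x):=\big(y,\,(q+\beta+u\ell_1(\hat x))w\big)\qquad\text{and}\qquad\Phi_2(x):=\big(y,\,(q+1-u\ell_2(\hat x))w\big).
\]
These maps are injective and move points by at most $w$. By Fubini's theorem, the image of $g_k\Lc^d$ under $\Phi_k$ has a density $\tilde g_k$ which vanishes outside the range of $\Phi_k$ and satisfies
\begin{equation}\label{eq:newdens}
\tilde g_k(\Phi_k(x))=\frac{g_k(x)}{\ell_k(\hat x)}\le\frac{g_k(\hat x)+\theta}{\ell_k(\hat x)}=g_1(\hat x)+g_2(\hat x)+4\theta.
\end{equation}
We replace $f_k^j$ by $\tilde g_k(\cdot+p_k(t^*))$ for $k=1,2$, and we do so on every interval. As $M$ does not depend on $w$, for small $w$ the cost remains less than $\alpha$ and the separated pairs remain separated.

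\smallskip
\noindent\textbf{Step 3.} (Separation and height). Let $t\in I_j$, and set $b_k:=p_k(t)-p_k(t^*)$ and $b:=b_1-b_2$. Then $|b|\le\varrho/2$ and the last coordinate of $b$ is zero. The supports of $\tilde g_1$ and $\tilde g_2$ lie respectively in the closed sets
\[
\begin{aligned}
A_1&:=\big\{(y,(q+u)w)\ \text{ s.t. }\ q\in\Z,\ \ \beta\le u\le\beta+\ell_1(y,qw)\big\},\\
A_2&:=\big\{(y,(q+u)w)\ \text{ s.t. }\ q\in\Z,\ \ 1-\ell_2(y,qw)\le u\le1\big\}.
\end{aligned}
\]
In both sets $u\in(0,1]$. Hence, if $z\in A_1$ and $z+b\in A_2$, these two points have the same $q$ and $u$. By \eqref{eq:widths}, this would give
\[
1\le\beta+\ell_1(\hat z)+\ell_2(\hat z+b)\le2\beta+\ell_1(\hat z)+\ell_2(\hat z)\le1-2\beta,
\]
which is absurd. So $b_1+A_1$ and $b_2+A_2$ are disjoint, and the pair $\{1,2\}$ is separated.

Consequently, at any point $z$, at most one of the numbers $\tilde g_k(z-b_k)$ is nonzero, and for this index $z-b_k=\Phi_k(x)$ for some $x$. The point $\hat x$ is within $w+|b|\le\varrho$ of both $z-b_1$ and $z-b_2$. Thus \eqref{eq:newdens} yields
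\[
\tilde g_1(z-b_1)+\tilde g_2(z-b_2)\le g_1(z-b_1)+g_2(z-b_2)+6\theta.
\]
The height has increased by at most $6\theta$, and so it remains less than $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shadow}}\label{ss:proof}

We first dilate the curves to create some clearance, and group them into finitely many streams. We then fill the lanes of Proposition \ref{prop:lanes} with balls, and pass from one set of lanes to the next by Proposition \ref{prop:linear}.

\smallskip
\noindent\textbf{Step 1.} (Choice of the constants). Choose first $\eps\in(0,\delta/2]$ and then $h>0$ so small that, with $a:=1+2\eps\le2$,
\begin{equation}\label{eq:const}
D_0:=4\eps R+14C_\eps h\le\tfrac12\delta^2\min\{1,T\}\qquad\text{and}\qquad\frac{\Delta+h}{a^d}<\kappa:=\frac{\Delta}{(1+\eps)^d}.
\end{equation}
These choices do not involve $\Lambda$. Integrating \eqref{eq:dens} gives $r^dN\le m_*:=(\Delta+h)\Lc^d(B_{R+h})$.

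\smallskip
\noindent\textbf{Step 2.} (Reduction to finitely many streams). Let $\tau\le\min\{\delta,h/\Lambda\}$ be such that $T/\tau$ is an integer, and let $\vartheta\in(0,h]$. The curves $a\gamma_i^\tau$ belong to a fixed bounded subset of a finite-dimensional space. Take a finite $\vartheta$-net $p_1,\dots,p_K$ of this subset, and assign to each agent an index $k(i)$ such that
\[
\|a\gamma_i^\tau-p_{k(i)}\|_{L^\infty}+\|a\dot\gamma_i^\tau-\dot p_{k(i)}\|_{L^\infty}\le\vartheta.
\]
Let $N_k$ be the number of agents with index $k$. Given $\vartheta'>0$, let $m_k$ be the least positive multiple of $\vartheta'$ that is at least $r^dN_k$, and set $f_k^0:=m_k\omega_{ah}$. Since $\omega_{ah}(x-a\gamma_i(t))=a^{-d}\omega_h(x/a-\gamma_i(t))$, assumption \eqref{eq:dens} gives
\[
\sum_{k=1}^Kf_k^0\big(x-p_k(t)\big)\le\frac{\Delta+h}{a^d}+m_*\Lip(\omega_{ah})(a\Lambda\tau+\vartheta)+K\vartheta'\|\omega_{ah}\|_{L^\infty}.
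\]
By \eqref{eq:const}, we can fix $\tau$ and $\vartheta$, and then $\vartheta'$, so that the right-hand side is less than $\kappa$.

The vector $(m_1,\dots,m_K)$ can take only finitely many values. It is therefore enough to find $r_0$ when this vector is fixed. Proposition \ref{prop:lanes} then provides a schedule, independent of $r$, which separates all pairs, has height $\kappa_0<\kappa$, and satisfies
\[
\sum_{j=1}^MD_j\le h,\qquad\text{where }D_j:=\max_kW_\infty(f_k^{j-1},f_k^j).
\]

\smallskip
\noindent\textbf{Step 3.} (Filling the lanes). Choose $\theta>0$ with $\kappa_1:=(1+\theta)^{M+1}\kappa_0<\kappa$. Partition $\R^d$ into half-open cubes of diameter $\sigma$. We take $\sigma$ so small that $3M\sigma\le h$, and that for $t\in I_j$ the sets $p_k(t)+\supp f_k^j$ are at mutual distances at least $4\sigma$.

By Lemma \ref{lem:count}-$(b)$ and the definition of $\kappa$, for all small $r\le\sigma$ there is a $(1+\eps)r$-separated set $P_r$ with at least $\kappa_1r^{-d}\Lc^d(C)$ points in each cube $C$. Only finitely many of the integrals $\int_Cf_k^j$ are nonzero. Hence, for all small $r$ and all $C$, $k$ and $1\le j\le M$,
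\[
n_k^j(C):=\Big\lceil(1+\theta)^jr^{-d}\int_Cf_k^j\Big\rceil\le(1+\theta)^{j+1}r^{-d}\int_Cf_k^j\le\kappa_1r^{-d}\Lc^d(C).
\]
These conditions determine $r_0$. Select a set $S_k^j\subseteq P_r$ with exactly $n_k^j(C)$ points in each cube $C$.

We claim that for $j\ge2$, there is an injection of $S_k^{j-1}$ into $S_k^j$ which moves points by at most $D_j+2\sigma$. Given $A\subseteq S_k^{j-1}$, let $U$ be the union of the cubes that meet $A$, and let $U'$ be the union of those that meet $U+B_{D_j}$. By \eqref{eq:Winf},
\[
\#A\le(1+\theta)^jr^{-d}\int_Uf_k^{j-1}\le(1+\theta)^jr^{-d}\int_{U'}f_k^j\le\#(S_k^j\cap U').
\]
Every point of $U'$ is within $D_j+2\sigma$ of $A$, so the claim follows from Hall's theorem.

Since $\#S_k^1\ge r^{-d}m_k\ge N_k$, we can give the agents with index $k$ distinct points $z_i^1\in S_k^1$. The injections then define $z_i^j\in S_{k(i)}^j$ for every $j$. Each $z_i^j$ is within $\sigma$ of $\supp f_{k(i)}^j\subseteq B_{ah+h}$, so that $|z_i^j|\le4h$. For $t\in I_j$, the configuration
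\begin{equation}\label{eq:transport}
\by^j(t):=\big(p_{k(i)}(t)+z_i^j\big)_{1\le i\le N}
\end{equation}
is $(1+\eps)r$-separated. Indeed, agents with the same index sit at distinct points of a translate of $P_r$, and agents with different indices are at distance at least $2\sigma\ge(1+\eps)r$.

\smallskip
\noindent\textbf{Step 4.} (Assembling the motion). By Proposition \ref{prop:linear}, we can join $\by^{j-1}(t_{j-1})$ to $\by^j(t_{j-1})$, for $2\le j\le M$, by $r$-admissible motions of speed at most one. Their total duration is at most
\[
C_\eps\sum_{j=2}^M(r+D_j+2\sigma)\le2C_\eps h.
\]
If $(\gamma_i(0))_i$ is $r$-separated, we begin by dilating it to $(a\gamma_i(0))_i$, in time $2\eps R$. The latter configuration is $(1+\eps)r$-separated, and each of its agents is within $5h$ of its position in $\by^1(0)$. We can thus join it to $\by^1(0)$ in time at most $6C_\eps h$. We proceed symmetrically at time $T$ if $(\gamma_i(T))_i$ is $r$-separated. All these \emph{corrections} together last at most $D_0$ at unit speed.

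Run the corrections at speed at most $\delta/2$, and concatenate them with the motions \eqref{eq:transport}. By \eqref{eq:const}, the total duration is $bT$ for some $b\in[1,1+\delta]$. Accelerating time by the factor $b$ gives an $r$-admissible motion $\bx(\cdot)$ on $[0,T]$, which satisfies $(c)$. Let $s(0)=0$, and let $s$ have slope $0$ during the corrections and slope $b$ elsewhere.

Outside the corrections, we have $x_i(t)=p_{k(i)}(s(t))+z_i^j$ for some $j$. Therefore
\[
|x_i(t)-\gamma_i(s(t))|\le4h+\vartheta+2\eps R+\Lambda\tau\le D_0
\]
and
\[
|\dot x_i(t)-u_i(t)|\le b\vartheta+2\eps|u_i(t)|\le\delta(1+|u_i(t)|).
\]
During the corrections, $u_i=0$ and $|\dot x_i|\le b\delta/2\le\delta$, and each agent travels a total distance at most $D_0$. Since $2D_0\le\delta$, this proves $(a)$ and $(b)$. \hfill$\square$

\section{Viability in the mean-field limit}\label{sec:viab}

We return to the system \eqref{eq:micro}, under the following assumptions.

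\begin{hypH}\hfill
\begin{itemize}
\item[$(i)$] The map $F:[0,T]\times\R^d\times\Pc_1(\R^d)\rightrightarrows\R^d$ has compact convex images, and there are $c,\Lambda>0$ such that $B_c\subseteq F(t,x,\mu)\subseteq B_\Lambda$ for all $(t,x,\mu)$.
\item[$(ii)$] The map $F$ is continuous for the Hausdorff distance, and there is $L_F\ge0$ such that $F(t',x,\mu)\subseteq F(t,x,\mu)+B_{L_F|t-t'|}$ for all $t,t',x,\mu$.
\item[$(iii)$] The set $\Omega\subseteq\R^d$ is open, and there is a bounded Lipschitz field $\xi:\R^d\to\R^d$ such that $x+a\xi(x)\in\Omega$ for all $x\in\overline\Omega$ and $a\in(0,1]$.
\item[$(iv)$] The diameters $r_N>0$ satisfy $Nr_N^d\to\lambda\in[0,+\infty)$.
\end{itemize}
\end{hypH}

Item $(iii)$ holds for $\Omega=\R^d$ and for domains with compact Lipschitz boundary, so that obstacles and bottlenecks are allowed.

Given an $r_N$-separated configuration $\bx^N$ in $\overline\Omega$, we denote by $\Sc_N(\bx^N)\subseteq\Pc_1(\Gamma)$ the set of the measures $\frac1N\sum_i\delta_{x_i(\cdot)}$, where $\bx(\cdot)$ solves \eqref{eq:micro} on $[0,T]$ and starts from $\bx^N$. Given $\mu_0\in\Kc$, we set
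\[
\Sc(\mu_0):=\Big\{\eta\in\Pc_1(\Gamma)\ \text{ s.t. }\ \eta_0=\mu_0,\ \ \eta_t\in\Kc\text{ for all }t,\ \text{ and $\eta$-a.e. $\gamma$ solves \eqref{eq:char}}\Big\}.
\]
Both sets are nonempty, since the agents may stay at rest. By Lemma \ref{lem:sup}, the curves $t\mapsto\eta_t$ with $\eta\in\Sc(\mu_0)$ are exactly the solutions of \eqref{eq:CI} that start from $\mu_0$ and remain in $\Kc$.

\begin{theorem}[Mean-field limit of collision-free dynamics]\label{thm:main}
Suppose that Hypotheses \textnormal{(H)} hold. Let $\bx^N$ be $r_N$-separated configurations of $N$ agents, contained in a fixed compact set $E\subseteq\Omega$, whose empirical measures converge to $\mu_0$. Then $\mu_0\in\Kc$, and
\[
\Sc_N(\bx^N)\underset{N\to+\infty}{\longrightarrow}\Sc(\mu_0)
\]
in the Hausdorff distance of $(\Pc_1(\Gamma),W_1)$.
\end{theorem}

The inclusion $\mu_0\in\Kc$ follows from Lemma \ref{lem:count}-$(c)$. The elements of $\Sc_N(\bx^N)$ and $\Sc(\mu_0)$ are carried by the compact set of $\Lambda$-Lipschitz curves issued from $E$. It therefore suffices to prove that the Kuratowski upper limit of $\Sc_N(\bx^N)$ is contained in $\Sc(\mu_0)$, and that the lower limit contains $\Sc(\mu_0)$.

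\subsection{Proof of Theorem \ref{thm:main}: the upper limit}

Suppose that $\eta^N\in\Sc_N(\bx^N)$ converges to $\eta$ along a subsequence. Then $\eta^N_t\to\eta_t$ uniformly in $t$. Hence $\eta_0=\mu_0$, and $\eta_t\in\Kc$ by Lemma \ref{lem:count}-$(c)$.

Every $\gamma\in\supp\eta$ is a uniform limit of curves $\gamma^N\in\supp\eta^N$. By the continuity of $F$, the distance from $\dot\gamma^N(t)$ to $F(t,\gamma(t),\eta_t)$ tends to zero in $L^\infty(0,T)$. Since $\dot\gamma^N\to\dot\gamma$ weakly in $L^2$ and the images of $F$ are closed and convex, $\gamma$ solves \eqref{eq:char}. Thus $\eta\in\Sc(\mu_0)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}: the lower limit}

Let $\eta\in\Sc(\mu_0)$. By the closure argument just used, every curve of $\supp\eta$ solves \eqref{eq:char}. It also starts in $E$ and stays in $\overline\Omega$. Since a lower limit is closed, we may replace $\eta$ by arbitrarily close elements of $\Sc(\mu_0)$. We do so twice, and then apply Theorem \ref{thm:shadow}.

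All the points and measures below are carried by a fixed ball $B_R$, and $F$ is uniformly continuous on the compact set $[0,T]\times B_R\times\Pc_1(B_R)$. We also use the following fact, which is seen by comparing support functions. If two compact convex sets $G,G'$ are at Hausdorff distance at most $e\le\varrho$, then
\begin{equation}\label{eq:cancel}
u+B_\varrho\subseteq G\quad\Longrightarrow\quad u+B_{\varrho-e}\subseteq G'.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} (A margin in the velocities). Let $k:=1+L_F/c$ and $\phi(t):=t-a(e^{kt}-1)$, where $a>0$ is so small that $0<\dot\phi<1$ on $[0,T]$. Then
\[
L_F(t-\phi(t))+ac\le a(L_F+c)e^{kt}=c(1-\dot\phi(t)).
\]
Let $\gamma\in\supp\eta$ and $G:=F(t,\gamma(\phi(t)),\eta_{\phi(t)})$. Hypotheses (H)-$(i),(ii)$ give, for almost every $t$,
\[
\tfrac{\mathrm d}{\mathrm dt}(\gamma\circ\phi)(t)+B_{ac}\subseteq\dot\phi(t)G+(1-\dot\phi(t))B_c\subseteq G.
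\]
The image of $\eta$ under $\gamma\mapsto\gamma\circ\phi$ thus belongs to $\Sc(\mu_0)$, and it tends to $\eta$ as $a\to0$. We may therefore assume that, for some $\varrho\in(0,c]$,
\begin{equation}\label{eq:slack}
\dot\gamma(t)+B_\varrho\subseteq F(t,\gamma(t),\eta_t)\qquad\text{for all }\gamma\in\supp\eta\text{ and almost every }t.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} (A margin from the walls). Pushing the agents away from the walls may increase the density. We compensate for this by spreading out a small fraction of them.

Fix $b>0$ so small that the curves $t\mapsto(1+bt)x$, with $x\in E$, stay in $\Omega$ and have speed at most $c/2$. Let $\eta^*$ be their law when $x$ has law $\mu_0$. For small $a,\beta>0$, define
\[
\Psi(\gamma)(t):=\gamma(t)+at\,\xi(\gamma(t))\qquad\text{and}\qquad\eta':=(1-\beta)\Psi_\sharp\eta+\beta\eta^*.
\]
Then $\eta'_0=\mu_0$. The inverse of $\Id+at\xi$ has Lipschitz constant at most $(1-at\Lip(\xi))^{-1}$, so that
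\[
\lambda\eta'_t\le\Big((1-\beta)\big(1-at\Lip(\xi)\big)^{-d}+\beta(1+bt)^{-d}\Big)\Delta\Lc^d\le(1+C_1at-C_2\beta t)\,\Delta\Lc^d,
\]
where $C_1,C_2>0$ do not depend on $a$ and $\beta$. We choose $a\le C_2\beta/C_1$, and obtain $\lambda\eta'_t\le\Delta\Lc^d$.

By (H)-$(iii)$, each curve of the compact set $\supp\eta'$ takes its values in $\Omega$. As $\beta\to0$, we have $\eta'\to\eta$, and $\Psi$ changes positions and velocities by $O(a)$. Hence, by \eqref{eq:cancel}, for small $\beta$ the curves $\Psi(\gamma)$ satisfy the inclusion in \eqref{eq:slack} with $(\eta',\varrho/2)$ in place of $(\eta,\varrho)$. So do the curves of $\supp\eta^*$, because $c/2+\varrho/2\le c$.

After renaming, we may assume that \eqref{eq:slack} holds and that all the curves of $\supp\eta$ stay in one compact subset of $\Omega$.

\smallskip
\noindent\textbf{Step 3.} (Assigning curves to the agents). Choose $\zeta_1,\dots,\zeta_N\in\supp\eta$, depending on $N$, whose empirical measures converge to $\eta$. Label them by an optimal matching, so that
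\[
e_N:=\frac1N\sum_{i=1}^N|\zeta_i(0)-x_i^N|\longrightarrow0.
\]
Set $\gamma_i:=\zeta_i+x_i^N-\zeta_i(0)$ if $|\zeta_i(0)-x_i^N|\le\sqrt{e_N}$, and $\gamma_i\equiv x_i^N$ otherwise. The second case concerns at most $N\sqrt{e_N}$ agents, so the empirical measures $\tilde\eta^N$ of the curves $\gamma_i$ converge to $\eta$. These curves start from $\bx^N$ and are $\Lambda$-Lipschitz. For large $N$ they stay in a fixed compact set $E'\subseteq\Omega$, and by \eqref{eq:cancel} they all satisfy
\begin{equation}\label{eq:slack2}
\dot\gamma_i(t)+B_{\varrho/2}\subseteq F(t,\gamma_i(t),\eta_t)\qquad\text{for almost every }t.
\end{equation}

\smallskip
\noindent\textbf{Step 4.} (Removing the collisions). Fix a small $\delta>0$, and take $h$, $r_0$ and $\tau$ from Theorem \ref{thm:shadow}. We have
\begin{equation}\label{eq:check}
r_N^d\sum_{i=1}^N\omega_h(x-\gamma_i(t))\le Nr_N^d\Big((\omega_h*\eta_t)(x)+\Lip(\omega_h)W_1(\tilde\eta^N,\eta)\Big).
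\end{equation}
Since $\lambda\,\omega_h*\eta_t\le\Delta$ and $\omega_h$ is bounded, condition \eqref{eq:dens} holds for large $N$. Theorem \ref{thm:shadow} then gives an $r_N$-admissible motion $\bx(\cdot)$ issued from $\bx^N$, with
\[
|x_i(t)-\gamma_i(t)|\le(1+\Lambda T)\delta.
\]
This motion stays in $\Omega$ if $\delta$ is small. The empirical measure $\eta^N$ of its trajectories satisfies $\limsup_NW_1(\eta^N,\eta)\le(1+\Lambda T)\delta$.

It remains to check the differential inclusion. Fix $i$ and $t$, and set
\[
G:=F(t,x_i(t),\eta^N_t)\qquad\text{and}\qquad G^-:=\big\{u\in\R^d\ \text{ s.t. }\ u+B_{\varrho/4}\subseteq G\big\}.
\]
If $|t'-s(t)|\le\tau$, the triples $(t',\gamma_i(t'),\eta_{t'})$ and $(t,x_i(t),\eta^N_t)$ are at distance $O(\delta)+o(1)$, uniformly in $i$ and $t$. By \eqref{eq:cancel} and \eqref{eq:slack2}, for $\delta$ small and $N$ large we get $\dot\gamma_i(t')\in G^-$ for almost all such $t'$.

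The set $G^-$ is closed and convex, and contains the origin. The vector $u_i(t)$ is an average of these derivatives, multiplied by $\dot s(t)\in[0,1+\delta]$. Hence $u_i(t)/(1+\delta)\in G^-$. Moreover, Theorem \ref{thm:shadow}-$(b)$ gives
\[
\Big|\dot x_i(t)-\frac{u_i(t)}{1+\delta}\Big|\le\delta(1+3\Lambda)\le\frac\varrho4
\]
for small $\delta$. Thus $\dot x_i(t)\in G$ for almost every $t$, that is, $\eta^N\in\Sc_N(\bx^N)$. As $\delta$ is arbitrarily small, $W_1(\eta\,;\Sc_N(\bx^N))\to0$. \hfill$\square$

\subsection{A viability theorem for hard spheres}

We now add a macroscopic constraint or a cost.

\begin{corollary}[Constraints and optimal control]\label{cor:viab}
Under the assumptions of Theorem \ref{thm:main}, let $\Qc:[0,T]\rightrightarrows\Pc_1(\R^d)$ have nonempty closed images. Then the following statements are equivalent.
\begin{itemize}
\item[$(a)$] There are solutions of \eqref{eq:micro} issued from $\bx^N$ such that $\sup_tW_1(\mu^N(t)\,;\Qc(t))\to0$.
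\item[$(b)$] There is a solution of \eqref{eq:CI} issued from $\mu_0$ such that $\mu(t)\in\Qc(t)\cap\Kc$ for all $t\in[0,T]$.
\end{itemize}
Moreover, $\inf_{\Sc_N(\bx^N)}J\to\min_{\Sc(\mu_0)}J$ for every continuous function $J:\Pc_1(\Gamma)\to\R$.
\end{corollary}

\begin{proof}
If $(a)$ holds, any cluster point $\eta$ of the empirical measures of the trajectories belongs to $\Sc(\mu_0)$ and satisfies $\eta_t\in\Qc(t)$. Lemma \ref{lem:sup} then gives $(b)$. Conversely, a solution as in $(b)$ lifts to an element of $\Sc(\mu_0)$, which is a limit of elements of $\Sc_N(\bx^N)$. The last assertion follows from the Hausdorff convergence, since $J$ is uniformly continuous on compact sets.
\end{proof}

Suppose now that $\Omega=\R^d$, and that $F$ and $\Qc$ do not depend on time. We say that $\Qc$ is \emph{viable for hard spheres} if statement $(a)$ above holds for every bounded sequence of $r_N$-separated configurations whose empirical measures converge to an element of $\Qc$. We measure tangency in the Sobolev space $H:=H^{-d-1}(\R^d)$.

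\begin{theorem}[Viability for hard spheres]\label{thm:nagumo}
Suppose that Hypotheses \textnormal{(H)} hold, with $\Omega=\R^d$ and $F$ independent of time. Let $\Qc\subseteq\Pc_1(\R^d)$ be a closed set of measures supported in a common ball. Then the following statements are equivalent.
\begin{itemize}
\item[$(a)$] The set $\Qc$ is viable for hard spheres.
\item[$(b)$] From every $\nu\in\Qc\cap\Kc$ starts a solution of \eqref{eq:CI} which remains in $\Qc\cap\Kc$.
\item[$(c)$] For every $\nu\in\Qc\cap\Kc$, there is a Borel field $v$ with $v(x)\in F(x,\nu)$ for $\nu$-almost every $x$, such that
\[
\liminf_{h\to0^+}\frac1h\dist_H\Big((\Id+hv)_\sharp\nu\,;\Qc\cap\Kc\Big)=0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Every $\nu\in\Qc\cap\Kc$ is the limit of a bounded sequence of $r_N$-separated configurations. To see this, apply Theorem \ref{thm:shadow} to constant curves in $\supp\nu$ whose empirical measures tend to $\nu$, using \eqref{eq:check}, and let $\delta\to0$ slowly with $N$. In view of Lemma \ref{lem:count}-$(c)$, the equivalence of $(a)$ and $(b)$ now follows from Corollary \ref{cor:viab}.

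The equivalence of $(b)$ and $(c)$ is an instance of Haddad's theorem \cite{Haddad}, in the following form \cite[Chapter 4, Section 2]{AC}. A compact subset of a Hilbert space is viable for an upper semicontinuous map with nonempty compact convex images if and only if, at each of its points, the image meets the contingent cone.

By Sobolev's embedding, $x\mapsto\delta_x$ is a $C^1$ map from $\R^d$ into $H$. Hence $\Qc\cap\Kc$ is compact in $H$, with the same topology as for $W_1$, and
\[
(\Id+hv)_\sharp\nu=\nu-h\Div(v\nu)+o(h)\quad\text{in }H.
\]
Let $\mathcal F(\nu)$ be the set of all $-\Div(v\nu)$, where $v$ is a selection of $F(\cdot,\nu)$. Statement $(c)$ then says that $\mathcal F(\nu)$ meets the contingent cone of $\Qc\cap\Kc$ at $\nu$.

As the images of $F$ are convex, $\mathcal F(\nu)$ is also the set of the integrals $-\int\Div(u\delta_x)\dd\pi(x,u)$, where $\pi$ has first marginal $\nu$ and is carried by the graph of $F(\cdot,\nu)$. These pairs $(\nu,\pi)$ form a compact set. So $\mathcal F$ has a compact graph and nonempty convex images, and Haddad's theorem applies. Finally, the solutions of $\dot\mu(t)\in\mathcal F(\mu(t))$ in $\Qc\cap\Kc$ are those of \eqref{eq:CI}. Indeed, one selects $\pi$ measurably in time, and takes for $v(t,x)$ the conditional mean of $u$ given $(t,x)$.
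\end{proof}

\begin{remark}[Concerning the tangency condition]
Sobolev's embedding gives $\|\mu-\nu\|_H\le C\,W_1(\mu,\nu)$. Hence $(c)$ holds as soon as, at each $\nu\in\Qc\cap\Kc$, some admissible field belongs to the $W_1$-graphical derivative of $\Qc\cap\Kc$ used in \cite{BDF}. That macroscopic condition thus guarantees that large finite populations can remain asymptotically in $\Qc$ without any collision, however they are packed initially.
\end{remark}

\begin{remark}[Concerning the scope of the results]
Theorem \ref{thm:main} fails for $d=1$, where agents cannot overtake each other. It describes what cooperating agents can achieve, and makes no claim about the limit of the uncontrolled contact dynamics of \cite{MV}. We have not obtained a rate of convergence, and we do not treat initial packings that are pressed against the walls.
\end{remark}

\section{The least action principle}\label{sec:action}

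In this last section, we drop the bound on the speed, take $T=1$ and keep assumption (H)-$(iv)$. The \emph{action} of $\eta\in\Pc_1(\Gamma)$ is
\[
\Ac(\eta):=\int_\Gamma\int_0^1|\dot\gamma(t)|^2\dd t\dd\eta(\gamma),
\]
the inner integral being $+\infty$ unless $\gamma$ is absolutely continuous. The action of a motion is that of the empirical measure of its trajectories.

Let $D\subseteq\R^d$ be compact and convex. Let $\bx^N$ and $\by^N$ be $r_N$-separated configurations in $D$ such that
\[
\frac1N\sum_{i=1}^N\delta_{(x_i^N,y_i^N)}\longrightarrow\pi.
\]
For $\varrho>0$, we denote by $A_N^\varrho$ the infimum of the action over the $r_N$-admissible motions from $\bx^N$ to $\by^N$ in $D+B_\varrho$. The margin $\varrho$ is there because a packing may be rigid in its container. We denote by $A(\pi)$ the infimum of $\Ac(\eta)$ over the measures $\eta$ that are carried by curves in $D$, whose endpoints have joint law $\pi$, and which satisfy $\lambda\eta_t\le\Delta\Lc^d$ for all $t$.

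If $\lambda=\Delta\Lc^d(D)>0$, the last constraint forces every $\eta_t$ to be uniform on $D$. In that case, $A(\pi)$ is exactly the least action of Brenier's generalised incompressible flows \cite{Brenier}.

\begin{theorem}[Least action of hard spheres]\label{thm:action}
In the above setting, it holds that
\[
\lim_{\varrho\to0^+}\liminf_{N\to+\infty}A_N^\varrho=\lim_{\varrho\to0^+}\limsup_{N\to+\infty}A_N^\varrho=A(\pi).
\]
\end{theorem}

\begin{proof}
The limits in $\varrho$ exist by monotonicity.

\smallskip
\noindent\textbf{Step 1.} (Lower bound). Suppose that the first limit $A_-$ is finite. Choose $\varrho_k\to0$, $N_k\to+\infty$, and competitors for $A_{N_k}^{\varrho_k}$ whose actions tend to $A_-$. Among curves with values in $D+B_1$, the sublevel sets of $\int_0^1|\dot\gamma|^2$ are compact. Hence the empirical measures of these motions have a cluster point $\eta$, and $\Ac(\eta)\le A_-$ by lower semicontinuity. By Lemma \ref{lem:count}-$(c)$, the measure $\eta$ is a competitor for $A(\pi)$. Thus $A(\pi)\le A_-$.

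\smallskip
\noindent\textbf{Step 2.} (Upper bound). Let $\eta$ be a competitor for $A(\pi)$ with finite action, and let $0<\delta<\min\{1,\varrho\}$. Take $h$ from Theorem \ref{thm:shadow}, for a ball $B_R\supseteq D$. Here it matters that $h$ does not depend on $\Lambda$.

Given $e>0$, replace the curves by their piecewise affine interpolations with a small step, and then by their conditional means on a fine finite partition. This produces a measure $\bar\eta$, carried by finitely many Lipschitz curves in $D$, with $W_1(\bar\eta,\eta)\le e$. By Jensen's inequality, $\Ac(\bar\eta)\le\Ac(\eta)$. Choose $\zeta_1,\dots,\zeta_N\in\supp\bar\eta$ whose empirical measures tend to $\bar\eta$, and label them so that
\[
\limsup_{N\to+\infty}\frac1N\sum_{i=1}^N\Big(|x_i^N-\zeta_i(0)|+|y_i^N-\zeta_i(1)|\Big)\le2e.
\]
Let $\gamma_i(t)$ be the projection onto $D$ of the point
\[
\zeta_i(t)+(1-t)\big(x_i^N-\zeta_i(0)\big)+t\big(y_i^N-\zeta_i(1)\big).
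\]
These curves join $\bx^N$ to $\by^N$, and their Lipschitz constants are bounded independently of $N$. The projection is $1$-Lipschitz, and the endpoint errors are bounded by the diameter of $D$. Hence the empirical measures $\tilde\eta^N$ of the curves $\gamma_i$ satisfy
\[
\limsup_{N\to+\infty}W_1(\tilde\eta^N,\eta)\le3e\qquad\text{and}\qquad\limsup_{N\to+\infty}\Ac(\tilde\eta^N)^{1/2}\le\Ac(\eta)^{1/2}+C\sqrt e,
\]
where $C$ depends only on $D$.

By \eqref{eq:check}, condition \eqref{eq:dens} holds if $e$ is small and $N$ is large. Theorem \ref{thm:shadow} then provides an $r_N$-admissible motion from $\bx^N$ to $\by^N$ in $D+B_\delta$, with $|\dot x_i|\le\delta+(1+\delta)|u_i|$. A change of variables and Jensen's inequality give
\[
\int_0^1|u_i|^2\dd t\le(1+\delta)\int_0^1|\dot\gamma_i^\tau|^2\dd t\le(1+\delta)\int_0^1|\dot\gamma_i|^2\dd t.
\]
Therefore
\[
\limsup_{N\to+\infty}(A_N^\varrho)^{1/2}\le\delta+(1+\delta)^{3/2}\big(\Ac(\eta)^{1/2}+C\sqrt e\big).
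\]
We let $e\to0$, then $\delta\to0$, and finally take the infimum over $\eta$.
\end{proof}

In the plane, the least action of smooth area-preserving flows with prescribed endpoints may be strictly larger than Brenier's \cite{Shnirelman}. Theorem \ref{thm:action} shows that no such gap occurs for discs. When the targets are interchangeable, the density constraint disappears altogether.

\begin{corollary}[Collision-free optimal transport]
Let $\bx^N$ and $\by^N$ be bounded sequences of $r_N$-separated configurations, whose empirical measures tend to $\mu_0$ and $\mu_1$. Then the infimum of the action over the $r_N$-admissible motions in $\R^d$ from $\bx^N$ to a relabelling of $\by^N$ converges to the squared $2$-Wasserstein distance $W_2^2(\mu_0,\mu_1)$.
\end{corollary}

\begin{proof}
The action of such a motion is at least the squared $2$-Wasserstein distance between its endpoints, which gives the lower bound. For the upper bound, let $D$ be a ball containing all the configurations, and let $\pi$ be an optimal plan between $\mu_0$ and $\mu_1$. Choose $N$ pairs of points whose empirical measures tend to $\pi$. Matching their components optimally with $\bx^N$ and $\by^N$ yields a relabelling for which $\frac1N\sum_i\delta_{(x_i^N,y_i^N)}\to\pi$.

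Both $\lambda\mu_0$ and $\lambda\mu_1$ are at most $\Delta\Lc^d$, and a common upper bound on two densities is preserved by their displacement interpolation \cite{McCann}. Hence $A(\pi)\le W_2^2(\mu_0,\mu_1)$, and we conclude by Theorem \ref{thm:action}.
\end{proof}

\appendix

\section{On the lack of convergence of the tangent cones}\label{app}

We recall here an observation of \cite{MRSV}, which shows that Theorem \ref{thm:main} has no infinitesimal counterpart. Let $d=2$ and $\Omega=\R^2$, and place the agents at the points of the triangular lattice of mesh $r$ that lie in $B_1$. As $r\to0$, their empirical measures converge to the uniform measure $\mu_0$ on $B_1$, which saturates the constraint \eqref{eq:K}.

Let $e_1,e_2,e_3$ be unit vectors along the three directions of the lattice. The initial velocities $(u_i)$ of an $r$-admissible motion satisfy $\langle u_j-u_i,e_k\rangle\ge0$ whenever $x_j=x_i+re_k$. Suppose that they are bounded and that $\frac1N\sum_iu_i\delta_{x_i}$ converges weakly to $v\mu_0$. Summing by parts against nonnegative test functions gives
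\[
\langle Dv\,e_k,e_k\rangle\ge0\qquad\text{for }k=1,2,3,
\]
as distributions in the interior of $B_1$. The sum of these three distributions is $\frac32\Div v$. So they all vanish if $\Div v=0$. Since the matrices $e_k\otimes e_k$ span the symmetric matrices, $v$ is then an infinitesimal rigid motion.

In particular, the field $v(x)=(x^1,-x^2)$ is not a limit of feasible initial velocities. Yet its flow preserves areas, and hence keeps $\mu_0$ in $\Kc$. By Theorem \ref{thm:shadow}, the discs can follow this flow up to a vanishing error, by means of rearrangements that occupy a vanishing fraction of the time. The same example, with $F(x)=\{v(x)\}$ on a large ball, shows that the assumption $B_c\subseteq F$ cannot simply be removed from Hypotheses (H).

\end{document}
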